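# The sharp range of gradient regularity for mixed local–nonlocal equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** For equations modelled on $-\Delta_pu+(-\Delta_q)^su=f$ with a measurable kernel, gradient Hölder regularity is known when $sq<p$. We prove that it holds for all such kernels if and only if $sq\le p+(p-n)_+(q-p)_+/(p-1)$. In this range it holds up to the boundary. Outside it, we determine exactly which Hölder exponents singular solutions can have. For translation-invariant or uniformly continuous kernel coefficients, we prove $C^{1,\alpha}$ regularity up to the boundary for all $p,q,s$. This answers a question of Antonini and Cozzi.

## 1. Introduction

Let $n\ge2$, $1<p,q<\infty$ and $0<s<1$. Write
$$J(t)=|t|^{q-2}t,\quad \delta u=u(x)-u(y),\quad d\nu=\frac{dx\,dy}{|x-y|^{n+sq}},\quad \mathcal E_k(u,\varphi)=\iint J(\delta u)\,\delta\varphi\,k\,d\nu .$$
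We study the equation
$$\int A(x,\nabla u)\cdot\nabla\varphi+\mathcal E_k(u,\varphi)=\int f\varphi\qquad\text{for all }\varphi\in C_c^\infty(\Omega).\tag{1.1}$$
The assumptions, with $\theta\in(0,1)$ and $\mu\in[0,1]$, are as follows.

**(A)** The field $A:\mathbb R^n\times\mathbb R^n\to\mathbb R^n$ is continuous, is $C^1$ in $\xi\ne0$, and satisfies $|A(x,0)|\le\Lambda$ and
$$\partial_\xi A\,\zeta\cdot\zeta\ge\Lambda^{-1}(\mu+|\xi|)^{p-2}|\zeta|^2,\qquad|\partial_\xi A|\le\Lambda(\mu+|\xi|)^{p-2},$$
$$|A(x,\xi)-A(y,\xi)|\le\Lambda(1+|\xi|)^{p-1}|x-y|^\theta\qquad(|x-y|\le1).$$

**(K)** The coefficient $k(x,y)$ is symmetric and measurable, with $\Lambda^{-1}\le k\le\Lambda$.

**(F)** $\int_{B_r(x)\cap\Omega}|f|\le Mr^{n-1+\theta}$ for all $x$ and all $r\le1$.

Condition (F) covers $f\in L^m$ with $m>n$. In Lipschitz domains it also covers singular data $|f|\le C\operatorname{dist}(\cdot,\partial\Omega)^{\theta-1}$.

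A *local solution* is a function $u\in W^{1,p}_{\rm loc}(\Omega)\cap W^{s,q}_{\rm loc}(\Omega)\cap L^\infty_{\rm loc}(\Omega)$ that satisfies (1.1) and $\int|u|^{q-1}(1+|x|)^{-n-sq}dx<\infty$.

### Previous results

For $sq<p$ and measurable kernels, De Filippis and Mingione [DM] proved interior $C^{1,\alpha}$ regularity. Antonini and Cozzi [AC] extended it to the boundary. Dhanya, Giacomoni and Jana [DGJ] treated singular data for the model operator, and describe $sq<p$ as the best range to be expected.

For $sq\ge p$, Ding, Fang and Zhang [DFZ] proved interior Hölder continuity. Biswas and Topp [BT] proved interior $C^{1,\alpha}$ regularity for the $p$-Laplacian with a translation-invariant kernel and bounded $f$. They leave general local operators and unbounded data open.

To our knowledge, neither gradient regularity for measurable kernels nor boundary gradient regularity was known when $sq\ge p$. For $sq>p$, Antonini and Cozzi expected only Hölder continuity up to the boundary. They asked whether their Hopf lemma then improves to growth of order $\operatorname{dist}^s$.

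### New results

Define
$$\beta_0=\frac{(sq-n)_+}{q-1},\qquad \beta_*=\begin{cases}\dfrac{sq-p}{q-p}&\text{if }sq>p,\\[1mm] 0&\text{if }sq\le p.\end{cases}$$
Both numbers lie in $[0,s)$. The inequality $\beta_*\le\beta_0$ is equivalent to
$$sq\le p+\frac{(p-n)_+(q-p)_+}{p-1}.\tag{R}$$
We also consider the condition
$$|k(x+h,y+h)-k(x,y)|\le\omega(|h|+|x-y|),\qquad\omega(0+)=0.\tag{T}$$
It holds for every measurable $k=k(x-y)$ and for every uniformly continuous $k$. A similar condition appears in [N].

**Theorem A.** *Assume (A), (K), (F), and either (R) or (T). There is $\alpha=\alpha(n,p,s,\theta,\Lambda)>0$ such that the following hold.*

1. *Every local solution belongs to $C^{1,\alpha}_{\rm loc}(\Omega)$.*
2. *Let $\Omega$ be a bounded $C^{1,\theta}$ domain. Let $u\in W^{1,p}(\mathbb R^n)\cap W^{s,q}(\mathbb R^n)$ solve (1.1) and vanish outside $\Omega$. Then $\|u\|_{C^{1,\alpha}(\overline\Omega)}\le C$, where $C$ depends only on $n,p,q,s,\theta,\Lambda,M,\Omega$, and on $\omega$ if (T) is used.*

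Call the supremum of the $\beta\le1$ for which $u$ is $C^{0,\beta}$ near $x_0$ the *Hölder exponent of $u$ at $x_0$*.

**Theorem B.** *Let $p,q,s$ be arbitrary.*

1. *Assume (A), (K), (F). At each $x_0\in\Omega$, a local solution is either $C^{1,\alpha}$ near $x_0$ or has Hölder exponent in $(\beta_0,\beta_*]$.*
2. *Let $\beta\in(\beta_0,\beta_*]$. There are a coefficient $k$ satisfying (K) for some $\Lambda$, and a compactly supported $u\in W^{1,p}\cap W^{s,q}\cap L^\infty(\mathbb R^n)$, such that $u=x_1|x|^{\beta-1}$ in $B_1$ and $u$ solves (1.1) in $B_1$ with $A=|\xi|^{p-2}\xi$ and $f=0$.*

Thus **(R) is necessary and sufficient for gradient regularity with arbitrary measurable kernels**. For example, if $n=2$, $p=3$ and $q=5$, the known range was $s<3/5$ and the exact range is $s\le4/5$.

Theorem A(2) also answers the question of [AC] in the negative. For the model operator and $f=1$, the positive solution is at most $C\operatorname{dist}(\cdot,\partial\Omega)$. The linear Hopf bound is therefore optimal for all $p,q,s$.

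### Method

We use the two-stage scheme of [DGJ]: first obtain a sufficiently good Hölder exponent, then treat the nonlocal term and the singular datum as perturbations of the local equation.

The exponent needed here is determined by scaling. If $u$ oscillates by $r^\beta$ at scale $r$, the ratio of the nonlocal term to the local term is $r^{\Gamma(\beta)}$, where
$$\Gamma(\beta)=(q-p)\beta+p-sq .$$
We have $\Gamma>0$ on $(\beta_*,1]$ and $\Gamma<0$ on $[0,\beta_*)$. So the first stage must get past $\beta_*$. Explicit barriers are unavailable for rough kernels, and we replace them by Liouville theorems and a blow-up argument in the style of Simon [Si] and Serra [Se].

Condition (R) can be rewritten as $q\le p+q(1-s)\max\{1,\frac{p-1}{n-1}\}$. This has the form of the threshold for local double phase functionals found in [BDS, HO]. The local analogue of $\beta_0$ appears in [HO, Ba]. We do not use these results.

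Apart from textbook facts, we use only the following theorem.

**Theorem L** (Lieberman [L1, Theorem 1], [L2, Theorem 1.7]). *Let $A$ satisfy (A), and let $u\in W^{1,p}(\Omega)$ be a bounded weak solution of $\operatorname{div}A(x,\nabla u)=0$. Then $u\in C^{1,\alpha}_{\rm loc}(\Omega)$, with $\alpha=\alpha(n,p,\theta,\Lambda)$. If $\Omega$ is a bounded $C^{1,\theta}$ domain and $u\in W^{1,p}_0(\Omega)$, then $u\in C^{1,\alpha}(\overline\Omega)$. The estimates depend only on $n,p,\theta,\Lambda,\|u\|_\infty$ and the domains.*

## 2. Estimates uniform in the two terms

Fix $\gamma$ with $s<\gamma<\min\{1,sq/(q-1)\}$. In Sections 2 and 3, all functions are $O((1+|x|)^\gamma)$. We consider operators
$$\langle Lu,\varphi\rangle=a\int A(x,\nabla u)\cdot\nabla\varphi+b\,\mathcal E_k(u,\varphi),\qquad a,b\ge0,\quad a+b=1.$$
Here $k$ satisfies (K). The field $A$ is continuous and monotone in $\xi$, and for some $\kappa\ge0$,
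$$A(x,\xi)\cdot\xi\ge\Lambda_1^{-1}|\xi|^p-\Lambda_1\kappa^p,\qquad|A(x,\xi)|\le\Lambda_1(|\xi|+\kappa)^{p-1}.\tag{2.1}$$
The constants in Lemmas 1–3 do not depend on $a$ or $b$.

Let $X=W^{1,p}\cap W^{s,q}$, with the first space omitted if $a=0$ and the second omitted if $b=0$. A function $u\in X_{\rm loc}(O)$ is a *subsolution in $O$* if $\langle Lu,\varphi\rangle\le0$ for all $0\le\varphi\in C_c^\infty(O)$. By mollification, this extends to nonnegative $\varphi\in X$ with compact support in $O$.

Let $D$ be $\mathbb R^n$, a half-space, or a translated and dilated copy of a fixed bounded $C^1$ domain. Then, for a fixed $c_0>0$,
$$|B_r(x)\setminus D|\ge c_0r^n\qquad(x\notin D,\ r>0).$$
A function $u\in X_{\rm loc}(O)$ is a *solution in $(O,D)$* if it is constant on $O\setminus D$ and $\langle Lu,\varphi\rangle=0$ for all $\varphi\in C_c^\infty(O\cap D)$. By a partition of unity, inward translation and mollification, this extends to all $\varphi\in X$ that have compact support in $O$ and vanish off $D$.

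These classes are stable under scaling. If $u$ is a solution, so is $\pm(u(x_0+rx)-c)/H$, for an operator with the same $\Lambda,\Lambda_1$ and with
$$\tilde a:\tilde b=aH^pr^{-p}:bH^qr^{-sq},\qquad\tilde\kappa=\kappa r/H.\tag{2.2}$$

For $u\in X_{\rm loc}(B_2)$, call a level $\ell$ *admissible* if $\langle Lu,\eta(u-\ell)_+\rangle\le0$ for every Lipschitz $\eta\ge0$ with compact support in $B_2$. Every level is admissible for a subsolution. For a solution in $(B_2,D)$, a level is admissible if it is at least the value of $u$ off $D$. Put
$$T(g)=\int_{|y|>2}g_+^{q-1}|y|^{-n-sq}\,dy.$$

The next three lemmas follow De Giorgi's method. The use of the third term in (2.3) comes from the nonlocal theory; see [Co].

**Lemma 1.** *Let $\ell$ be admissible and let $w=(u-\ell)_+$. Suppose $w\le H$ in $B_2$, $\kappa\le H$ and $T(w-H)\le H^{q-1}$. Then for $\frac12\le r<R\le2$,*
$$\begin{aligned}a\int_{B_r}|\nabla w|^p+b\iint_{B_r^2}|\delta w|^q\,d\nu&+b\int_{B_r}w\int_{B_r}(\ell-u)_+^{q-1}\\&\le\frac{C(aH^p+bH^q)}{(R-r)^{n+p+q}}\,|\{w>0\}\cap B_R|.\end{aligned}\tag{2.3}$$

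*Proof.* Let $m=\max\{p,q\}$. Let $\eta$ be a standard cutoff, equal to $1$ on $B_r$ and supported in $B_{(r+R)/2}$. Test with $\varphi=\eta^mw$. By (2.1) and Young's inequality,
$$A\cdot\nabla\varphi\ge c\,\eta^m|\nabla w|^p-CH^p(R-r)^{-p}1_{\{w>0\}\cap B_R}.$$

In the nonlocal term we may assume $u(x)\ge u(y)$, by symmetry. On $B_r^2$, the integrand $J(\delta u)\delta\varphi$ dominates both $|\delta w|^q$ and $w(x)(\ell-u(y))_+^{q-1}$.

The integrand is negative only if $\varphi(x)<\varphi(y)$. In that case $w(x)\ge w(y)>0$, and $\eta(x)=(1-t)\eta(y)$ for some $t\in(0,1]$. Hence $\delta u=\delta w\le mt\,w(x)$ and $|\delta\varphi|\le mt\,\eta(y)^mw(x)$, so
$$J(\delta u)\delta\varphi\ge-m^qw(x)^q|\delta\eta|^q .$$
Use this bound if $x\in B_R$. If $x\notin B_R$, use $J(\delta u)\delta\varphi\ge-w(x)^{q-1}\varphi(y)$ and $|x-y|\ge c(R-r)|x|$ instead. Integration gives (2.3). ∎

Suppose $u$ is a subsolution in $B_{2R}$, or a solution in $(B_{2R},D)$ that vanishes off $D$. If $|u|\le H(1+|x|/R)^\gamma$ and $\kappa\le H/R$, then
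$$a\int_{B_R}|\nabla u|^p+b\iint_{B_R^2}|\delta u|^q\,d\nu\le CR^n\big(aH^pR^{-p}+bH^qR^{-sq}\big).\tag{2.4}$$
To see this, rescale and apply Lemma 1. Use the level $-3H$ in the first case, and the level $0$ for $\pm u$ in the second.

**Lemma 2.** *For each $c_1>0$ there is $\tau\in(0,1)$ with the following property. Suppose all levels $\ell\ge0$ are admissible and*
$$u\le1\text{ in }B_2,\qquad\kappa\le\tau,\qquad T(u-1)\le\tau^{q-1},\qquad|\{u\le0\}\cap B_1|\ge c_1 .$$
*Then $u\le1-\tau$ in $B_{1/2}$.*

*Proof.* Lemma 1 applies whenever $\tau\le H\le\frac12$ and $\ell\ge1-H$. Put $Y(H)=|\{u>1-H\}\cap B_1|$.

We first find $\varepsilon_0>0$, independent of $H$ and $\tau$, such that
$$Y(H)\le\varepsilon_0\quad\Longrightarrow\quad u\le1-H/2\ \text{ in }B_{1/2}.\tag{2.5}$$
Let $r_i=\frac12+2^{-i-1}$, $w_i=(u-1+r_iH)_+$ and $Y_i=|\{w_i>0\}\cap B_{r_i}|$. If $aH^p\ge bH^q$, then (2.3) gives
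$$\|w_i/H\|^p_{W^{1,p}(B_{r_{i+1}})}\le C^{i+1}Y_i.$$
Otherwise it gives the same bound for $\|w_i/H\|^q_{W^{s,q}(B_{r_{i+1}})}$. In both cases the Sobolev and Chebyshev inequalities give $Y_{i+1}\le C^{i+1}Y_i^{1+c}$. So $Y_i\to0$ if $Y_0$ is small, which proves (2.5).

Now let $I$ be a large integer and set $\tau=2^{-2I-1}$. There is $H=2^{-i}$ with $I\le i<2I$ and $Y(H)-Y(H/2)\le|B_1|/I$. Let $w=(u-1+H)_+$.

If $aH^p\ge bH^q$, then $\int_{B_1}|\nabla w|^p\le CH^p$. The function $\min\{w/H,\frac12\}$ vanishes on a subset of $B_1$ of measure at least $c_1$. The Poincaré and Hölder inequalities give
$$Y(H/2)\le C\int_{B_1}\big|\nabla\min\{w/H,\tfrac12\}\big|\le CI^{-(p-1)/p}.$$
If $aH^p<bH^q$, the third term in (2.3) gives $Y(H/2)\le CH^{q-1}$.

In both cases $Y(H/2)\le\varepsilon_0$ when $I$ is large. By (2.5), $u\le1-H/4\le1-\tau$ in $B_{1/2}$. ∎

**Lemma 3.** *There are $\alpha_0,C>0$ with the following property. Let $u$ be a solution in $(B_1,D)$ with $\kappa\le1$. Suppose $C_0\ge1$ and $\operatorname{osc}_{B_R}u\le C_0R^\gamma$ for all $R\ge1$. Then $\operatorname{osc}_{B_r}u\le CC_0r^{\alpha_0}$ for $r\le1$.*

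*Proof.* Put $\rho_j=16^{-j}\rho_0$ and $\omega_j=16^{-j\alpha_0}C_0$ for $j\in\mathbb Z$, where $\rho_0\le1$ and $\alpha_0\le s$ are small. We construct nested intervals $I_j$ of length $\omega_j$ that contain the essential range of $u$ on $B_{\rho_j}\cap B_1$. They exist for $j\le0$.

Suppose they have been constructed up to some $j\ge0$, and let $c$ be the midpoint of $I_j$. Put $\tilde u(x)=\pm2(u(rx)-c)/\omega_j$, with $r$ and the sign chosen as follows.

- If $B_{\rho_j/4}\subset D$, take $r=\rho_j/8$. Choose the sign so that $\tilde u\le0$ on at least half of $B_1$.
- Otherwise take $r=\rho_j/2$. Choose the sign so that the exterior value of $\tilde u$ is nonpositive. Then $|\{\tilde u\le0\}\cap B_1|\ge2^{-n}c_0$.

In both cases all levels $\ell\ge0$ are admissible, $\tilde u\le1$ in $B_2$, and $\tilde\kappa\le\rho_0$.

For $2\le|y|<1/r$, nestedness gives $\tilde u(y)-1\le2((8|y|)^{\alpha_0}-1)$. The region $|y|\ge1/r$ contributes at most $C16^{j\alpha_0(q-1)}r^{sq}\le C\rho_0^{sq}$ to $T(\tilde u-1)$. So Lemma 2 applies if $\alpha_0$ and $\rho_0$ are small, independently of $j$.

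The range of $u$ on $B_{\rho_{j+1}}$ therefore lies in a subinterval of $I_j$ of length $(1-\tau/2)\omega_j$. This is at most $\omega_{j+1}$ for small $\alpha_0$. ∎

**Lemma 4.** *Suppose $\kappa_j\le1$, $a_j\to a$, $A_j\to A$ locally uniformly, and $k_j\to k$ in the weak-star sense. Let $|u_j|\le C(1+|x|)^\gamma$, and let $u_j$ converge locally uniformly in $\mathbb R^n$ to a continuous $u$. Suppose that on each $O'\Subset O$, the function $u_j$ is an $L_j$-subsolution for large $j$. Then $u$ is an $L$-subsolution in $O$.*

*Proof.* By (2.4), the energies of the $u_j$ are locally bounded, so $u\in X_{\rm loc}(O)$. For $\eta,\psi\in C_c^\infty(O)$ with $\eta\ge0$, we claim
$$\liminf b_j\mathcal E_{k_j}(u_j,\eta u_j+\psi)\ge b\,\mathcal E_k(u,\eta u+\psi),\tag{2.6}$$
where the right side is $0$ if $b=0$.

Indeed, $\delta(\eta u_j+\psi)=\eta(x)\delta u_j+u_j(y)\delta\eta+\delta\psi$. On $\{|x-y|<\rho\}$, the first summand contributes a nonnegative amount. The other two contribute $O(\rho^{1-s})$, by Hölder's inequality and the energy bound. On $\{|x-y|\ge\rho\}$, the functions $J(\delta u_j)\delta(\eta u_j+\psi)$ converge in $L^1(\nu)$. Letting $j\to\infty$ and then $\rho\to0$ proves (2.6).

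Taking $\eta=0$ and $\pm\psi$ shows that the nonlocal terms converge. If $a=0$, the local terms are $O(a_j^{1/p})$, and we are done.

If $a>0$, pass to a subsequence with $A_j(x,\nabla u_j)\rightharpoonup\Sigma$ in $L^{p'}_{\rm loc}(O)$. Test with $\eta(u_j-g)$, where $g$ is smooth and $g<u$ on $\operatorname{supp}\eta$. By (2.6),
$$a\limsup\int\eta A_j(x,\nabla u_j)\cdot\nabla u_j\le a\int\Sigma\cdot\big(\eta\nabla g-(u-g)\nabla\eta\big)-b\,\mathcal E_k(u,\eta(u-g)).$$
Let $g\to u$ in $X$ near $\operatorname{supp}\eta$, using mollifications of $u$ minus small constants. The right side tends to $a\int\eta\,\Sigma\cdot\nabla u$. Minty's monotonicity argument now gives $\Sigma=A(x,\nabla u)$. ∎

**Lemma 5.** *Let $A=A(\xi)$.*

1. *If the supremum of an equicontinuous family of $L$-subsolutions in $\mathbb R^n$ is $O((1+|x|)^\gamma)$, then it is a subsolution.*
2. *If $u$ is a solution in $(\mathbb R^n,D)$ that vanishes off $D$, then $u_+$ is a subsolution in $\mathbb R^n$.*

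*Proof.* Let $u,v$ be subsolutions, $w=\max\{u,v\}$ and $\chi=\min\{1,(u-v)_+/\varepsilon\}$. For $0\le\varphi\in C_c^\infty$, test the two inequalities with $\chi\varphi$ and $(1-\chi)\varphi$, and add. By monotonicity, the local integrand is at least $(\chi A(\nabla u)+(1-\chi)A(\nabla v))\cdot\nabla\varphi$.

With $P=J(\delta u)$ and $Q=J(\delta v)$, the nonlocal integrand is
$$\varphi(x)\big[\chi(x)P+(1-\chi(x))Q\big]-\varphi(y)\big[\chi(y)P+(1-\chi(y))Q\big].$$
Since $(P-Q)\delta\chi\ge0$, it is bounded below by the integrable function $-|\delta\varphi|(|P|+|Q|)$. As $\varepsilon\to0$, the limit of the first bracket is at least $J(\delta w)$, and the limit of the second is at most $J(\delta w)$. Fatou's lemma gives $\langle Lw,\varphi\rangle\le0$.

The supremum in (1) is continuous and is an increasing limit of finite maxima. So (1) follows from Dini's theorem and Lemma 4. For (2), repeat the argument with $v=0$, noting that $\chi\varphi$ vanishes off $D$. ∎

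## 3. Liouville theorems

In this section $D$ is $\mathbb R^n$ or a half-space, which we may take to be $\{x_n>0\}$. The field $A=A(\xi)$ satisfies $A(0)=0$ and
$$\begin{aligned}(A(\xi)-A(\zeta))\cdot(\xi-\zeta)&\ge c(|\xi|+|\zeta|)^{p-2}|\xi-\zeta|^2,\\|A(\xi)-A(\zeta)|&\le C(|\xi|+|\zeta|)^{p-2}|\xi-\zeta|.\end{aligned}\tag{3.1}$$
Thus $\kappa=0$. For fixed $c$ and $C$, this class is scale invariant and compact under locally uniform convergence.

**Proposition 6.** *Let $v$ be a uniformly continuous solution in $(\mathbb R^n,D)$ that vanishes off $D$. Suppose that for some $\beta\in(0,s]$,*
$$|v(x)-v(y)|\le C(1+|x-y|)^\beta.\tag{3.2}$$
*Then $v$ is constant in each of the following cases:*

- *(a) $b=0$;*
- *(b) $b>0$, $k=k(x-y)$ and $\beta<s$;*
- *(c) $b>0$, $\beta\le\beta_0$, and either $a=0$ or $\beta_*\le\beta_0$.*

### 3.1. Case (a) in the whole space

The functions $v_R=R^{-\beta}(v(R\,\cdot)-v(0))$, $R\ge1$, are uniformly bounded on $B_2$. They solve $\operatorname{div}A_R(\nabla v_R)=0$, with $A_R$ satisfying (3.1).

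The mollification of $A_R$ at scale $\varepsilon$ satisfies (A) with $\mu=\varepsilon$ and uniform constants. The corresponding solutions in $v_R+W_0^{1,p}(B_2)$ are uniformly bounded by the maximum principle. By monotonicity, they converge to $v_R$ as $\varepsilon\to0$. Theorem L therefore gives $|\nabla v_R|\le C$ in $B_1$. So $|\nabla v|\le CR^{\beta-1}$ in $B_R$, and we let $R\to\infty$.

### 3.2. Case (b) in the whole space

We use a weak form of the sliding method [BCN]. Suppose $v(x_0+h)-v(x_0)=4\tau>0$ for some $x_0$ and $h$. Define
$$U(x)=\sup_\zeta\big[v(x+h+\zeta)-\lambda|\zeta|\big],\qquad V(x)=\inf_\zeta\big[v(x+\zeta)+\lambda|\zeta|\big].$$
Both functions are $\lambda$-Lipschitz. By Lemma 5, $U$ is a subsolution and $V$ is a supersolution. Fix $\lambda$ so large that $U\le v(\cdot+h)+\tau$ and $V\ge v-\tau$. With $\rho=|x-y|$,
$$|\delta U|+|\delta V|\le Cm(\rho),\qquad m(\rho)=\min\{\rho,\rho^\beta\}.$$

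Put $w=\sup(U-V)-(U-V)$. Then $\inf w=0$ and $w(x)\ge2\tau-(v(x+h)-v(x))$. By (3.2), there is an integer $N$ such that, for every $x$, the average of $w(x+ih)$ over $0\le i<N$ is at least $\tau$. So for every $x$ there is a ball $B^x$ of radius $\tau/(4\lambda)$, centred within distance $N|h|$ of $x$, on which $w\ge\tau/2$.

For $0<\varepsilon<\tau/4$, put $z=(\varepsilon-w)_+$ and $\varphi=e^{-|x|}z$. Then $\varphi\not\equiv0$. We have
$$\int_{\mathbb R^n}m(|y|)^{q-1}\min\{1,|y|\}\,|y|^{-n-sq}\,dy<\infty.\tag{3.3}$$
Hence $LU$ and $LV$ are continuous functionals on $W^{1,1}(\mathbb R^n)$, and $\varphi$ is an allowed test function. Writing $G=A(\nabla U)-A(\nabla V)$ and $g=J(\delta U)-J(\delta V)$, we get
$$a\int G\cdot\nabla\varphi+b\iint g\,\delta\varphi\,k\,d\nu\le0.\tag{3.4}$$
Below, $o(1)$ refers to $\varepsilon\to0$ and is uniform in $x$ and $y$.

*The local term.* On $\{z>0\}$ we have $\nabla z=\nabla U-\nabla V$. By (3.1),
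$$G\cdot\nabla\varphi\ge e^{-|x|}|G|\,(c|\nabla z|-z).$$
The right side is negative only where $|\nabla z|\le C\varepsilon$, and there $|G|=o(1)$. So $G\cdot\nabla\varphi\ge-o(1)\varphi$.

*The negative part of the nonlocal term.* By symmetry, assume $w(x)\le w(y)$. Since $\delta U-\delta V=w(y)-w(x)$, we have $g\ge0$. If $\delta\varphi<0$, then $z(x)\ge z(y)>e^{-\rho}z(x)$. It follows that
$$w(y)-w(x)=z(x)-z(y)\le\varepsilon\min\{1,\rho\}\le\varepsilon m(\rho),\qquad|\delta\varphi|\le\varphi(y)\min\{1,\rho\}.$$
The function $J$ is homogeneous and locally uniformly continuous, so $g\le o(1)\,m(\rho)^{q-1}$. By (3.3), the negative part is at most $o(1)\int\varphi$.

*The positive part.* Let $z(x)>0$ and $y\in B^x$. Then $\varphi(y)=0$, $w(y)-w(x)\ge\tau/4$, and $\rho$ is bounded. So $g\ge c>0$. These pairs contribute at least $c\int\varphi$, with $c$ independent of $\varepsilon$.

Thus (3.4) gives $(bc-o(1))\int\varphi\le0$, a contradiction.

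### 3.3. Cases (a) and (b) in a half-space

If $b=0$, omit all nonlocal terms below. Put
$$W(t)=\sup\{v(x):x_n\le t\}.$$
This function is nondecreasing, vanishes for $t\le0$, and satisfies (3.2). Since $W(x_n)=\sup_{h_n\le0}v_+(x+h)$, Lemma 5 shows that $W(x_n)$ is a subsolution in $\mathbb R^n$.

Let $F(t)=\int_0^tA(re_n)\cdot e_n\,dr$. It is strictly convex and comparable to $|t|^p$. Write $\delta_\tau W(t)=W(t+\tau)-W(t)$ and
$$K(\tau)=\int_{\mathbb R^{n-1}}k(h',\tau)\,|(h',\tau)|^{-n-sq}\,dh'\asymp|\tau|^{-1-sq}.$$
Test with $\phi(x_n)\chi(x')$, where $\phi\ge0$ has compact support, $0\le\chi\in C_c^\infty$ and $\int\chi=1$. Integrating in $x'$ gives
$$a\int F'(W')\phi'\,dt+b\iint J(\delta_\tau W)\,\delta_\tau\phi\,K\,d\tau\,dt\le0.\tag{3.5}$$

Define
$$E(t)=aF(W'(t))+\frac bq\int|\delta_\tau W(t)|^qK\,d\tau.$$
Apply (2.4) on $B_{10R}$, and use (3.2) for $|\tau|>R$. This gives
$$\varepsilon_R:=\frac1R\int_{-3R}^{3R}E\le C\big(R^{(\beta-1)p}+bR^{(\beta-s)q}\big)\to0\qquad(R\to\infty).$$

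Let $z(t)=W(t)-W(t-1)$. It is bounded and nonnegative. By telescoping, $\int_Iz\le C|I|^\beta$ for every interval $I$ with $|I|\ge1$. By convexity,
$$Q(t):=aF'(W')z'+b\int J(\delta_\tau W)\,\delta_\tau z\,K\,d\tau-E(t)+E(t-1)\ge0.$$
By strict convexity, $Q=0$ a.e. only if $z$ is constant.

Let $\eta$ be a cutoff equal to $1$ on $[-R,R]$ and supported in $[-2R,2R]$, with $|\eta'|\le C/R$. Taking $\phi=\eta z$ in (3.5) yields
$$\begin{aligned}\int\eta Q\le{}&\int|\eta(t+1)-\eta(t)|E\,dt+a\int|F'(W')|\,z\,|\eta'|\,dt\\&+b\iint|\delta_\tau W|^{q-1}z(t+\tau)\,|\delta_\tau\eta|\,K\,d\tau\,dt.\end{aligned}$$
The first term is $O(\varepsilon_R)$. By Hölder's inequality, the second is $O(\varepsilon_R^{1/p'})$, and the part of the third with $|\tau|\le1$ is $O(\varepsilon_R^{1/q'})$.

For $|\tau|>1$ we have $|\delta_\tau W|\le C|\tau|^s$. Also, $\delta_\tau\eta$ is supported in two intervals of length $4R$. The remaining part is therefore at most
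$$CbR^\beta\int\min\{1,|\tau|/R\}\,|\tau|^{-1-s}\,d\tau=CbR^{\beta-s}\to0.$$
Hence $Q=0$ and $z$ is constant. Since $z=0$ for $t\le0$, we get $W\equiv0$, that is, $v\le0$. The same argument applies to $-v$.

### 3.4. Case (c)

Here $\beta_0>0$, so $\beta_0(q-1)=sq-n$. We may assume $v(0)=0$. We estimate the flux across the level $0$,
$$\Phi(v;S)=\iint_{S\times S}1_{\{v(x)>0\ge v(y)\}}\,|\delta v|^{q-1}\,d\nu,$$
using truncations of the kind familiar from measure data problems [BG].

For $R\ge1$, let $v_R=R^{-\beta_0}v(R\,\cdot)$. Then
$$|v_R|\le C(1+|x|)^{\beta_0},\qquad\Phi(v_R;S)=\Phi(v;RS).$$
Before normalisation, $v_R$ solves an equation with coefficients $a_R=aR^{-\Gamma(\beta_0)}$ and $b$. The hypothesis of (c) gives $a_R\le1$. The numbers $N_R=\sup|v_R|(1+|x|)^{-\gamma}$ are bounded.

Test the equation for $v_R$ with $\eta\chi$. Here $\chi=\min\{1,(v_R)_+/\varepsilon\}$, and $\eta\in C_c^\infty(B_{3/4})$ is a cutoff equal to $1$ on $B_{1/2}$. Dropping the nonnegative term $\eta A_R(\nabla v_R)\cdot\nabla\chi$, we get
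$$b\iint\eta(x)J(\delta v_R)\,\delta\chi\,d\nu\le Ca_R\int_{B_1}|\nabla v_R|^{p-1}+C\iint|\delta v_R|^{q-1}|\delta\eta|\,d\nu .$$
On the left, let $\varepsilon\to0$ and use Fatou's lemma. On the right, use Hölder's inequality and (2.4) inside $B_1$, and the definition of $N_R$ outside. The result, which also holds for $-v$, is
$$\Phi(\pm v;B_{R/2})\le C(N_R^p+N_R^q)^{1/p'}+C(N_R^p+N_R^q)^{1/q'}.\tag{3.6}$$
Here $C$ may depend on $b$ but not on $R$. In particular, $\Phi(\pm v;\mathbb R^n)<\infty$.

We need the following strong minimum principle:

> (∗) A continuous solution $V\ge0$ in $\mathbb R^n$ with $V(0)=0$ vanishes identically.

Otherwise Lemma 2, applied to $1-V(\rho\,\cdot)/\varepsilon$ with $\rho$ large and $\varepsilon$ small, would give $V(0)>0$.

By Lemmas 3 and 4, there are $R_j\to\infty$ such that $v_{R_j}$ converges locally uniformly to a function $V$. It solves an equation of the same class in $D$, and $V(0)=0$. We claim that $V\equiv0$.

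Suppose $V>0$ on a closed ball $B'$ not containing $0$. By (∗), either $D$ is a half-space or $V$ is negative somewhere. In both cases there is a closed ball $B''$, not containing $0$, on which $v_{R_j}\le0$ for large $j$. Then
$$0<c\le\Phi(v_{R_j};B'\cup B'')=\Phi\big(v;R_j(B'\cup B'')\big).$$
The right side tends to zero because $\Phi(v;\mathbb R^n)$ is finite. This contradiction gives $V\le0$, and by symmetry $V\equiv0$.

Since $\beta_0<\gamma$, it follows that $N_{R_j}\to0$. Now (3.6) gives $\Phi(\pm v;\mathbb R^n)=0$. If $v$ were positive somewhere, it would be positive almost everywhere. Then $D=\mathbb R^n$, and (∗) would be violated. The same holds for $-v$, so $v\equiv0$. This proves Proposition 6. ∎

## 4. Proof of Theorems A and B(1)

We write both the datum and the nonlocal term as divergences of Hölder fields. For singular data, this device is used in [GST].

**Lemma 7.** *Let $\vartheta\in(0,1)$. Let $S$ be a distribution on $\mathbb R^n$ such that*
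$$|\langle S,\varphi\rangle|\le M_1r^{n-1+\vartheta}\big(\|\varphi\|_\infty+r\|\nabla\varphi\|_\infty\big)$$
*whenever $\varphi$ is supported in a ball of radius $r\le1$. Then on any ball $B$ we have $S=\operatorname{div}F$, with $\|F\|_{C^{0,\vartheta}(\mathbb R^n)}\le C(n,\vartheta,B)M_1$.*

*Proof.* Let $\phi$ be a standard mollifier and put $\psi(x)=x\phi(x)$. Write $\phi_r=r^{-n}\phi(\cdot/r)$, and define $\psi_r$ likewise. Since $\partial_r\phi_r=-\operatorname{div}\psi_r$,
$$S=S*\phi_1+\operatorname{div}\int_0^1S*\psi_r\,dr.$$
We have $|S*\psi_r|\le CM_1r^{\vartheta-1}$ and $|\nabla(S*\psi_r)|\le CM_1r^{\vartheta-2}$. So the integral belongs to $C^{0,\vartheta}$. The function $S*\phi_1$ is bounded and Lipschitz, hence it is the $x_1$-derivative of a locally Lipschitz function. Finally, multiply the resulting field by a cutoff equal to $1$ on $B$. ∎

### Step 1: Reduction

In the interior case, fix a ball $B$ centred at $x_0$ with $2B\Subset\Omega$, and replace $u$ by $u1_{2B}$. This changes $f$ in $B$ by a bounded function. Put $D=\mathbb R^n$. In the Dirichlet case, put $D=\Omega$ and fix $x_0\in\overline\Omega$.

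By Lemma 7, $f=\operatorname{div}F$ in $B$, respectively in $\Omega$, with $F\in C^{0,\theta}$. The field $A+F$ satisfies (A) with a larger constant, and hence (2.1) with $\kappa=1$. So we may take $f=0$ and $a=b=\frac12$.

In the Dirichlet case, testing with $(\pm u-\ell)_+$ for $\ell\ge0$ gives
$$\int|\nabla(\pm u-\ell)_+|^p\le C\,|\{\pm u>\ell\}|.$$
Stampacchia's lemma then bounds $\|u\|_\infty$ in terms of the data.

Let $\mathcal F=\{u\}$ in the interior case. In the Dirichlet case, let $\mathcal F$ be the set of all solutions with the given $\Omega,\Lambda,\theta,M$, and with the given $\omega$ if (T) is assumed. The family $\mathcal F$ is bounded in $L^\infty(\mathbb R^n)$.

Let $\beta$ be the supremum of the $\beta'\le1$ for which $\mathcal F$ is bounded in $C^{0,\beta'}$ on some neighbourhood of $x_0$. Lemma 3 gives $\beta>0$.

### Step 2: Blow-up

Suppose $\beta\le s$. Choose $\varepsilon_j\downarrow0$ with $\varepsilon_j<\beta$ and $\beta_j:=\beta+\varepsilon_j\le\gamma$. For each $j$, choose a small $\rho_j\le1$ such that $\mathcal F$ is bounded in $C^{0,\beta-\varepsilon_j}(B_{2\rho_j}(x_0))$. Put $d(x)=\rho_j-|x-x_0|$ and
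$$\Theta(t)=\sup\Big\{(d(x)/r)^{\beta_j}\operatorname{osc}_{B_r(x)}u:\ u\in\mathcal F,\ d(x)>0,\ r\ge t\Big\}.$$
Then $\Theta(t)$ is finite. Since $\beta_j>\beta$, it tends to infinity as $t\to0$.

Choose $(u_j,x_j,r_j)$ attaining at least $\Theta(t)/2$, and let $H_j=\operatorname{osc}_{B_{r_j}(x_j)}u_j$. Oscillations are uniformly bounded, so $d(x_j)/r_j\to\infty$ as $t\to0$. For $t=t_j$ small enough, we therefore have
$$d(x_j)\ge jr_j,\qquad r_j^{\beta+\varepsilon_j}\le H_j\le r_j^{\beta-2\varepsilon_j}.\tag{4.1}$$

Let $D_j=(D-x_j)/r_j$ and $v_j(x)=(u_j(x_j+r_jx)-c_j)/H_j$, with $c_j$ chosen below. The definition of $\Theta$ gives
$$\operatorname{osc}_{B_1}v_j=1,\qquad\operatorname{osc}_{B_R(z)}v_j\le4R^{\beta_j}\quad(R\ge1,\ |z|\le j/2).\tag{4.2}$$
In particular, $D_j$ meets $B_1$. Along a subsequence, one of two alternatives holds.

- $\operatorname{dist}(0,\mathbb R^n\setminus D_j)\to\infty$. Take $c_j=u_j(x_j)$ and $D_\infty=\mathbb R^n$.
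- $D_j$ converges locally to a half-space $D_\infty$. Take $c_j=0$.

By (4.1), $\lambda_j:=H_j/r_j\to\infty$. Let $A^{(j)}$ be the field belonging to $u_j$. The rescaled fields
$$A_j(x,\xi)=\lambda_j^{1-p}A^{(j)}(x_j+r_jx,\lambda_j\xi)$$
satisfy (A) with $\mu_j\le1/\lambda_j$. Both $|A_j(x,0)|$ and their Hölder constants in $x$ tend to zero. So a subsequence converges locally uniformly to a field $A(\xi)$ that vanishes at $0$ and satisfies (3.1).

Along a further subsequence, the rescaled coefficients $k_j$ have a weak-star limit $k$ satisfying (K). Under (T), this limit is translation invariant. We may also assume $(a_j,b_j)\to(a,b)$. By (2.2) and (4.1), $b_j/a_j=r_j^{\Gamma(\beta)+o(1)}$. Hence
$$b=0\ \text{ if }\beta>\beta_*,\qquad a=0\ \text{ if }\beta<\beta_*.\tag{4.3}$$

By (4.2) and Lemma 3, applied at every centre, a subsequence of $v_j$ converges locally uniformly to a uniformly continuous $v$. This limit satisfies (3.2) and $\operatorname{osc}_{B_1}v=1$. By (2.4) and Lemma 4, it is a solution in $(\mathbb R^n,D_\infty)$ that vanishes off $D_\infty$.

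### Step 3: The possible exponents

Since $v$ is not constant, Proposition 6(a) gives $b>0$. Then (4.3) gives $\beta\le\beta_*<s$. Under (T), this contradicts Proposition 6(b).

Suppose that $\beta\le\beta_0$. Either $\beta_*\le\beta_0$, or $\beta<\beta_*$ and so $a=0$. Both alternatives contradict Proposition 6(c).

We have shown that
$$\text{either}\quad\beta>s\quad\text{or}\quad\beta_0<\beta\le\beta_*,$$
and that the second alternative is impossible under (R) or (T).

### Step 4: From $C^{0,s}$ to $C^{1,\alpha}$

Suppose $\beta>s$. In the interior case, $|\delta u|\le C|x-y|^s$ whenever $x$ or $y$ lies in a small ball $B'$ about $x_0$. In the Dirichlet case, Step 3 applies at every $x_0\in\overline\Omega$. By compactness, $\mathcal F$ is bounded in $C^{0,s}(\mathbb R^n)$, and we take $B'\supset\overline\Omega$.

Let $\eta\in C_c^\infty(B')$ equal $1$ near $x_0$, respectively on $\Omega$. For $\varphi$ supported in a ball of radius $r\le1$,
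$$|\mathcal E_k(u,\eta\varphi)|\le C\iint\frac{|\delta(\eta\varphi)|}{|x-y|^{n+s}}\,dx\,dy\le Cr^{n-s}\big(\|\varphi\|_\infty+r\|\nabla\varphi\|_\infty\big).$$
Apply Lemma 7 with $\vartheta=1-s$. In terms of the original field $A$, we obtain
$$\operatorname{div}\big(A(x,\nabla u)+\tilde F(x)\big)=0,\qquad\tilde F\in C^{0,\min\{\theta,1-s\}},$$
near $x_0$, respectively in $\Omega$.

Choose $\lambda\ge1$ so that the Hölder norm of $\lambda^{1-p}\tilde F$ is at most $1$. The field $\lambda^{1-p}(A(x,\lambda\xi)+\tilde F(x))$ satisfies (A) with constant $\Lambda+1$ and exponent $\min\{\theta,1-s\}$. Theorem L, applied to $u/\lambda$, proves Theorem A and Theorem B(1). ∎

## 5. Singular solutions: proof of Theorem B(2)

Fix $\beta\in(\beta_0,\beta_*]$, so that $0<\beta<s$. Let $u_0=x_1|x|^{\beta-1}$, the function in Meyers' classical example [M]. Put
$$\sigma=n-sq+\beta(q-1),\qquad\sigma'=n-p+\beta(p-1)=\sigma-\Gamma(\beta).$$
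The bounds on $\beta$ give $0<\sigma\le\sigma'$ and $\sigma<n$.

By homogeneity, $|\nabla u_0|^p\le C|x|^{\sigma'+\beta-n}$ and
$$\int|\delta u_0|^q\,|x-y|^{-n-sq}\,dy\le C|x|^{\sigma+\beta-n}.$$
Both right sides are locally integrable. Let $u=\eta u_0$, where $\eta\in C_c^\infty(\mathbb R^n)$ equals $1$ on $B_4$. Then $u\in W^{1,p}\cap W^{s,q}\cap L^\infty(\mathbb R^n)$.

### The error for the standard kernel

We claim that for $\varphi\in C_c^\infty(B_1)$,
$$\int|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi+\mathcal E_1(u,\varphi)=\int g\varphi,\qquad|g(x)|\le C|x|^{\sigma-n}.\tag{5.1}$$

Since $|\nabla u_0|\ge\beta|x|^{\beta-1}$, the function $\Delta_pu_0$ is smooth off the origin. It is homogeneous of degree $\sigma'-n$. Integration by parts outside $B_r$ produces a boundary term $O(r^{\sigma'})$, which tends to zero. This handles the local term.

For the nonlocal term, put
$$g_\varepsilon(x)=\int_{|h|>\varepsilon}J(u_0(x)-u_0(x+h))\,|h|^{-n-sq}\,dh.$$
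Let $|x|=1$ and $|h|\le\frac12$. Then $u_0(x\pm h)-u_0(x)=\pm l+O(|h|^2)$, where $l=\nabla u_0(x)\cdot h$. Since $J$ is odd,
$$\Big|\sum_\pm J(u_0(x)-u_0(x\pm h))\Big|\le C|h|^2\big(|h|^{q-2}+|l|^{q-2}\big).$$
The right side is integrable against $|h|^{-n-sq}dh$, uniformly in $x$, because $q-2>-1$, $|\nabla u_0(x)|\ge\beta$ and $s<1$. The integral over $|h|>\frac12$ is bounded because $\beta<s$.

By homogeneity, $|g_\varepsilon(x)|\le C|x|^{\sigma-n}$ for all $\varepsilon>0$ and $x\ne0$. Moreover, $g_\varepsilon$ converges pointwise to some $g_0$. Dominated convergence gives $\mathcal E_1(u_0,\varphi)=2\int g_0\varphi$. Replacing $u_0$ by $u$ changes $g_0$ by a bounded function in $B_1$. This proves (5.1).

### Correcting the kernel

We add interactions that carry the error $g$ out of $B_1$ along two chains of balls.

Let $P$ be a ball centred at $2e_1$, of radius less than $\frac12$, so small that
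$$\inf_Pu_0>\max\{1,\,2^{-\beta}\sup_Pu_0\}.$$
For $j\ge0$, define
$$r_j=2^{-j},\qquad S_j=B_{r_j}\setminus B_{r_{j+1}},\qquad P_j^\pm=\pm r_jP,\qquad\pi_j^\pm=|P_j^\pm|^{-1}1_{P_j^\pm},$$
$$m_j^\pm=\int_{B_{r_j}}g_\pm,\qquad\rho_j^\pm=g_\pm1_{S_j}+m_{j+1}^\pm\pi_{j+1}^\pm .$$
Because $\sigma>0$, we have $m_j^\pm\le Cr_j^\sigma$. Hence $0\le\rho_j^\pm\le Cr_j^{\sigma-n}$. Also $\int\rho_j^\pm=m_j^\pm$.

For $x\in S_j\cup P_{j+1}^\pm$ and $y\in P_j^\pm$, the choice of $P$ gives
$$\pm(u(y)-u(x))\ge cr_j^\beta,\qquad|x-y|\le4r_j.\tag{5.2}$$
For such pairs define
$$K_j^\pm(x,y)=\frac{\rho_j^\pm(x)\,\pi_j^\pm(y)}{|u(x)-u(y)|^{q-1}},$$
and let $K_j^\pm=0$ elsewhere. On its support,
$$K_j^\pm\le Cr_j^{\sigma-2n-\beta(q-1)}=Cr_j^{-n-sq}\le C|x-y|^{-n-sq}.$$
The balls $P_j^\pm$ are pairwise disjoint. Therefore
$$k(x,y)=1+\tfrac12|x-y|^{n+sq}\sum_{j\ge0}\sum_\pm\big(K_j^\pm(x,y)+K_j^\pm(y,x)\big)$$
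satisfies (K).

By (5.2),
$$\iint J(\delta u)\,\delta\varphi\,K_j^\pm\,dx\,dy=\mp\Big(\int_{S_j}g_\pm\varphi+m_{j+1}^\pm\int\pi_{j+1}^\pm\varphi-m_j^\pm\int\pi_j^\pm\varphi\Big).$$
Sum over $j$. The last two terms telescope to zero, because $m_j^\pm\to0$ and $\varphi=0$ on $P_0^\pm$. Thus
$$\mathcal E_k(u,\varphi)=\mathcal E_1(u,\varphi)-\int g\varphi .$$
By (5.1), $u$ solves (1.1) in $B_1$ with $f=0$. Its Hölder exponent at the origin is exactly $\beta$. ∎

## References

- [AC] C. A. Antonini, M. Cozzi, *Global gradient regularity and a Hopf lemma for quasilinear operators of mixed local-nonlocal type*, J. Differential Equations 425 (2025), 342–382.
- [Ba] P. Baroni, *Sharp Hölder estimates for p-Laplace type equations with measure data*, arXiv:2612.06270.
- [BCN] H. Berestycki, L. Caffarelli, L. Nirenberg, *Monotonicity for elliptic equations in unbounded Lipschitz domains*, Comm. Pure Appl. Math. 50 (1997).
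- [BDS] A. Kh. Balci, L. Diening, M. Surnachev, *New examples on Lavrentiev gap using fractals*, arXiv:1906.04639.
- [BG] L. Boccardo, T. Gallouët, *Non-linear elliptic and parabolic equations involving measure data*, J. Funct. Anal. 87 (1989).
- [BT] A. Biswas, E. Topp, *Interior $C^{1,\alpha}$ regularity of mixed local-nonlocal $(p,q)$-energy minimizers for $p\le sq$*, arXiv:2512.07481.
- [Co] M. Cozzi, *Regularity results and Harnack inequalities for minimizers and solutions of nonlocal problems: a unified approach via fractional De Giorgi classes*, J. Funct. Anal. 272 (2017).
- [DFZ] M. Ding, Y. Fang, C. Zhang, *Local behaviour of the mixed local and nonlocal problems with nonstandard growth*, arXiv:2304.00778.
- [DGJ] R. Dhanya, J. Giacomoni, R. Jana, *Interior and boundary regularity of mixed local nonlocal problem with singular data and its applications*, arXiv preprint, November 2024.
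- [DM] C. De Filippis, G. Mingione, *Gradient regularity in mixed local and nonlocal problems*, Math. Ann. 388 (2024); arXiv:2204.06590.
- [GST] J. Giacomoni, I. Schindler, P. Takáč, *Sobolev versus Hölder local minimizers and existence of multiple solutions for a singular quasilinear equation*, Ann. Sc. Norm. Super. Pisa (5) 6 (2007).
- [HO] P. Hästö, J. Ok, *Optimal approximation results for non-standard growth functionals in the super-dimensional case*, arXiv:2611.15428.
- [L1] G. M. Lieberman, *Boundary regularity for solutions of degenerate elliptic equations*, Nonlinear Anal. 12 (1988), 1203–1219.
- [L2] G. M. Lieberman, *The natural generalization of the natural conditions of Ladyzhenskaya and Ural'tseva for elliptic equations*, Comm. Partial Differential Equations 16 (1991), 311–361.
- [M] N. G. Meyers, *An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations*, Ann. Scuola Norm. Sup. Pisa (3) 17 (1963).
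- [N] S. Nowak, *Higher Hölder regularity for nonlocal equations with irregular kernel*, Calc. Var. Partial Differential Equations 60 (2021).
- [Se] J. Serra, *Regularity for fully nonlinear nonlocal parabolic equations with rough kernels*, Calc. Var. Partial Differential Equations 54 (2015).
- [Si] L. Simon, *Schauder estimates by scaling*, Calc. Var. Partial Differential Equations 5 (1997).
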